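\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{Non-Markovian rough backward SDEs\\ with $Z$ in the rough coefficient}
\author{Claude}
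\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve scalar rough backward SDEs (\textbf{RBSDEs}) in which the coefficient $g$ of the rough driver depends nonlinearly on $Z$, while terminal value, generator and volatility are Lipschitz functionals of the whole path. If $g=g(x,z)$ is a symbol of order one, the solution exists globally for every geometric $p$-rough path, $p\ge1$, and is locally Lipschitz in the driver. If $g$ also depends on $y$, this holds on short intervals and can fail globally, even for compactly supported $g$ and H\"older exponents close to one. The component $Z$ is stable for drivers of finite $q$-variation when $q<2$, and is not when $q>2$. Marcus jumps are covered under a further condition on the data. For $g=g(z)$ and every continuous driver, the solution satisfies a true integral equation after a possibly singular change of measure. That equation determines the solution for H\"older exponents above $1/2$, and in general not below. For such $g$ we also show that the solution of the backward doubly SDE (\textbf{BDSDE}) of Pardoux and Peng is a Lipschitz function of both Brownian paths in the uniform norm.
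\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the rough backward SDE
\begin{equation}\label{RBSDE}
Y_t=\xi(X)+\int_t^T f(r,X,Y_r,Z_r)\,dr+\int_t^T g(X_r,Y_r,Z_r)\,d\WW_r-\int_t^T Z_r\,dX_r .
\end{equation}
Here $Y$ is scalar, $\WW$ is a deterministic $e$-dimensional rough path, and $X$ is a $d$-dimensional Brownian motion $B$ or, more generally, solves $dX_t=\sigma(t,X)\,dB_t$. The data $\xi,f,\sigma$ are functionals of the path of $X$, and the rough coefficient $g$ depends on $Z$.

\medskip
A main reason to study RBSDEs is to obtain a pathwise theory for the BDSDEs of Pardoux and Peng \cite{PP}, in which the driver is a second Brownian motion. The equations in \cite{PP} are non-Markovian and have $Z$ in the noise coefficient. To our knowledge, the RBSDE literature has so far excluded this dependence on $Z$. Diehl and Friz \cite{DF} construct solutions for $g(x,y)$ as limits along smooth drivers. Young drivers are treated by fixed-point arguments in \cite{DZ,SZZ}, and by Becherer and Sun \cite{BS}, who allow systems and jumps and prove stability in a Skorokhod-type metric. Liang and Tang \cite{LT} study systems with rough drivers, and Friz, Song, Zhang and Zhang \cite{FSZZ} give an intrinsic theory for $g(y)$ and $2<p<3$.

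The case $X=B$, $f=0$, $g=z$ shows the obstacle. For smooth $W$, Girsanov's theorem gives
\begin{equation}\label{linear}
Y_t=\EE_t\big[\xi(B+W_{\cdot\vee t}-W_t)\big].
\end{equation}
Once $W$ leaves the Cameron--Martin space, the terminal value is evaluated on a Wiener null set. So $\xi$ has to be defined path by path, and $L^2$ estimates under Wiener measure cannot control $Y$.

For Markovian data, \eqref{RBSDE} corresponds to a rough Hamilton--Jacobi equation. Lions and Souganidis \cite{LS} solved such equations for $g=g(z)$ and all continuous drivers; see \cite{FGLS,Sou,See,BKMZ} for more general Hamiltonians. If $\xi$ looks at the path at $N$ times, one can solve $N$ such equations in succession. This gives no control as $N\to\infty$, and Proposition \ref{ycounter} shows that such control can really fail.

\medskip
We work with data that are Lipschitz in the uniform norm and prove the following.
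\begin{enumerate}[1.]
\item For $g=g(x,z)$ as in Assumption A, the map $W\mapsto Y$ extends from smooth paths to a locally Lipschitz map on geometric $p$-rough paths, for every $p\ge1$ and without smallness conditions (Theorem \ref{global}). This is the main result. For $g=g(z)$ the map is globally Lipschitz in the uniform norm (Corollary \ref{gz}).
\item For general smooth $g(x,y,z)$ the extension exists on short intervals (Theorem \ref{local}). The global result is false for such $g$, and it is false for merely measurable $\xi$ (Section \ref{sec:nec}).
\item For $g=g(z)$ and every continuous $W$, the solution satisfies \eqref{RBSDE} as an integral equation, in a weak formulation. This formulation determines the solution for $\alpha$-H\"older drivers if $\alpha>1/2$, and in general not if $\alpha<1/2$ (Theorem \ref{intrinsic}).
\item The component $Z$ is H\"older continuous in the driver throughout the Young regime $q<2$. Joint continuity in driver and terminal value fails for $q>2$ (Section \ref{sec:Z}). If the data are also Lipschitz under time changes, $Y$ is stable in a Skorokhod-type metric, which yields solutions for drivers with Marcus jumps (Section \ref{sec:jumps}).
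\item For $g=g(z)$, the solution of the It\^o-type BDSDE of \cite{PP} is Lipschitz in the two Brownian paths (Theorem \ref{bdsde}).
\end{enumerate}
We do not treat systems, and we leave the borderline cases $q=2$ and $\alpha=1/2$ open.

\medskip
The proof of the main result splits the derivative of $Y_t$ with respect to the path into two parts. One is $Z_t$, which sits at the present time. The other sits in the past and has total mass $m_t$. We prove a maximum principle for $m+\Psi(t,X,Y,Z)$, where $\Psi$ is transported by the characteristics of $g\,dW$, is convex in $z$, and has slope less than one on the range of $Z$. Transport removes $\dot W$ from the estimate. Convexity gives the It\^o term a good sign. The slope condition ensures that nothing is lost when mass passes between past and present, so $N$ does not enter. Two drivers are compared by interpolating between the complete integrals of their Hamilton--Jacobi equations, which requires no joint lift.

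Several ingredients are known. Maximum principles for convex functions of the gradient go back to Bernstein, and Evans \cite{Ev} developed their adjoint form. Moving test functions along characteristics is the basic device of \cite{LS}. Uniformly Lipschitz terminal functionals, their cylindrical approximation and the resulting path regularity of $Z$ were studied for classical BSDEs by Ma and Zhang \cite{MZ}. Our treatment of jumps by time-stretching and decorated paths follows \cite{CF,CKM,BS}.

\medskip
Section 2 fixes notation and reduces the problem to cylindrical data. Section 3 proves well-posedness, gives the counterexamples and treats the integral equation. Section 4 concerns the stability of $Z$ and discontinuous drivers, and Section 5 the BDSDE.

\section{Preliminaries}

\textbf{Notation:} We write $\jz=(1+|z|^2)^{1/2}$, $W_{s,t}=W_t-W_s$ and $g\,dW=\sum_ig_i\,dW^i$. Subscripts $x,y,z$ denote partial derivatives. Functions in $C_b^\infty$ are bounded together with all their derivatives. All drivers start at $0$.

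\medskip\noindent
\textbf{Rough paths:} A Lipschitz path $W$ is identified with its canonical lift $\WW$. We write $\|\WW\|_{p;[s,t]}$ for the homogeneous $p$-variation norm and $\rho_p$ for the inhomogeneous $p$-variation distance. Geometric $p$-rough paths are the $\rho_p$-limits of Lipschitz paths. Let $\psi^i_{s,t}$ be the flows of fixed $C_b^\infty$ vector fields driven by $\WW^i$, where $\|\WW^i\|_p\le M$ for $i=0,1$. Then for every $k$
\begin{equation}\label{flows}
\|\psi^i_{s,t}-\id\|_{C^k}\le C\|\WW^i\|_{p;[s,t]},\qquad
\|\psi^1_{s,t}-\psi^0_{s,t}\|_{C^k}\le C\rho_p(\WW^0,\WW^1),
\end{equation}
where $C$ depends on $k,p,M$ and bounds for the vector fields \cite[Chs.~10, 11]{FV}. By superadditivity, $[0,T]$ can be cut into at most $1+T/\tau+2(M/\eps)^p$ intervals of length at most $\tau$ on which both $\WW^i$ have norm at most $\eps$.

\medskip\noindent
\textbf{Data:} Let $\Omega$ be the space of continuous $\omega:[0,T]\to\RR^d$ with $\omega_0=0$, and let $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. For $u:[0,T]\times\Omega\to\RR$, let $\Lip(u_t)$ be the Lipschitz constant of $u_t$ with respect to $\|\cdot\|_t$. Measurable data $(\xi,f,\sigma)$ are \emph{admissible} with constant $C_0\ge1$ if $\xi$, $f(\cdot,\cdot,0,0)$ and $\sigma$ are bounded by $C_0$, if
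\begin{gather*}
|\xi(\omega)-\xi(\omega')|\le C_0\|\omega-\omega'\|_T,\qquad |\sigma(t,\omega)-\sigma(t,\omega')|\le C_0\|\omega-\omega'\|_t,\\
|f(t,\omega,y,z)-f(t,\omega',y',z')|\le C_0\big(\|\omega-\omega'\|_t+|y-y'|+|z-z'|\big),
\end{gather*}
and if $\sigma$ is a symmetric matrix with $\sigma\ge\nu I$ for some $\nu>0$. Our estimates for $Y$ do not depend on $\nu$. The law of $X=\int_0^\cdot\sigma(r,X)\,dB_r$ has full support in $\Omega$, by the support theorem for bounded nondegenerate It\^o processes \cite{SV}.

For Lipschitz $W$, a \emph{classical solution} is a solution of \eqref{RBSDE} in the usual sense with $Y$ and $Z$ bounded. It is unique, since all our $g$ are locally Lipschitz in $(y,z)$, uniformly in $x$.

\medskip\noindent
\textbf{Cylindrical data:} Admissible data are \emph{cylindrical} if there is a grid $0=t_0<\dots<t_N=T$ with the following properties. The terminal value is a smooth function of $\omega_{t_1},\dots,\omega_{t_N}$. On the cell $(t_k,t_{k+1}]$, $\sigma$ is a smooth function of $\bar x=(x_1,\dots,x_k)=(\omega_{t_1},\dots,\omega_{t_k})$, and $f$ is a smooth function of $(\bar x,y,z)$. All derivatives of positive order are bounded.

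A \emph{Hamiltonian} is a function $G(t,x,y,z)$ that is measurable in $t$ and in $C_b^\infty$ uniformly in $t$, for instance $G=g\dot W$ with $g\in C_b^\infty$ and $W$ Lipschitz. For cylindrical data, the BSDE with generator $f+G$ is solved by $Y_t=u_t(X)$. On the $k$-th cell $u_t(\omega)=u^{(k)}(t,\bar x,\omega_t)$, where
\begin{gather}
\partial_tu^{(k)}+\tfrac12\tr(\sigma^2\nabla^2u^{(k)})+f(\bar x,u^{(k)},\nabla u^{(k)})+G(t,x,u^{(k)},\nabla u^{(k)})=0,\label{pde}\\
u^{(k-1)}(t_k,x_1,\dots,x_{k-1},x)=u^{(k)}(t_k,x_1,\dots,x_{k-1},x,x).\label{match}
\end{gather}
Here $\nabla$ acts on the last variable $x$. These are semilinear heat equations. By Duhamel's formula and induction on the order, $u^{(k)}$ is Lipschitz in $t$ with values in $C_b^\infty$, also jointly in any further smooth parameter. We use this only qualitatively. Dropping the index $k$, we have $Z=\nabla u$ and
\begin{equation}\label{lipm}
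\Lip(u_t)=\sup_{\bar x,x}\,(m+|\nabla u|),\qquad m:=\sum_{i\le k}|\partial_{x_i}u|.
\end{equation}

\begin{lemma}\label{approx}
Admissible data can be approximated by cylindrical data with constant $2C_0$, pointwise for a.e.\ $t$, by a procedure that does not increase uniform distances between data. Fix a Hamiltonian, and suppose that the corresponding solutions satisfy $\Lip(u^n_t)\le\ell$ for $t\in[a,T]$. Then on $[a,T]\times\Omega$ the $u^n$ converge pointwise to a continuous $u$, and the solution for the original data satisfies $Y_t=u_t(X)$ and $|Z|\le\ell$.
\end{lemma}

\begin{proof}
Take the dyadic grid of order $n$. On the $k$-th cell, replace $\omega$ in $f$ and $\sigma$ by its piecewise linear interpolation stopped at $t_k$, average in time over the cell, and mollify at scale $1/n$. In $\xi$, interpolate and mollify. Convergence follows from Lebesgue's differentiation theorem on a countable dense set of $(\omega,y,z)$ and the Lipschitz bounds.

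By the $L^2$-stability of Lipschitz SDEs and BSDEs \cite{EPQ}, $(X^n,Y^n,Z^n)\to(X,Y,Z)$, so $u^n_t(X)\to Y_t$ in probability. Equi-Lipschitz functions that converge in probability under a measure of full support converge everywhere. The same fact turns the continuity of $Y$ into continuity of $u$ in $t$.
\end{proof}

It therefore suffices to prove our estimates for cylindrical data, with constants independent of the grid.

\medskip\noindent
\textbf{Characteristics:} For a function $G$ of $(x,y,z)$, possibly depending on time, put
\[
\cV_G=(G_z,\ z\cdot G_z-G,\ -G_x-zG_y),\qquad \cT\Psi=\partial_t\Psi+\cV_G\cdot D\Psi+G_y\Psi,
\]
where $D$ is the gradient in $(x,y,z)$. The \emph{characteristic flow} $\psi_{s,t}$ of $(g,\WW)$ is the flow of the vector fields $\cV_{g_i}$ driven by $\WW$. We measure functions $\Psi(t,x,y,z)$ by
\[
\|\Psi\|_*=\max_{|\alpha|+j+|\beta|\le2}\ \sup\ \jz^{|\beta|-2}(\jz+|y|)^{j}\,|\partial_x^\alpha\partial_y^j\partial_z^\beta\Psi| .
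\]

\section{Well-posedness of the RBSDE}

We first bound $\Lip(u_t)$ in terms of the rough path norm of the driver. The lemma behind this bound also controls derivatives in a parameter. We then use it to compare two drivers, and obtain local and global solutions.

\subsection{Apriori Bound}

In the next lemma, $u$ solves \eqref{pde}--\eqref{match} on an interval $[a,b]$. The value $u_b$, the cylindrical data $f,\sigma$ and the Hamiltonian $G$ may depend smoothly on a parameter $\theta\in[0,1]$.

\begin{lemma}\label{key}
There are $\eta,\tau>0$, depending only on $d$ and $C_0$, with the following property. Let $b-a\le\tau$, $\ell\ge1$ and $\delta>0$. Assume that $\Lip(u_b)\le\ell$ and that $\partial_\theta u_b$, $\partial_\theta f$, $\partial_\theta\sigma$ are bounded by $\delta$. Assume that $K,c,R$ are smooth in $(x,y,z)$ and locally Lipschitz in $t\in[a,b]$, with
\begin{gather}
\cT K=\cT c=0,\qquad \cT R=-\partial_\theta G,\qquad c\ge\tfrac12,\label{transport}\\
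\|K-\tfrac12\jz^2\|_*+\ell^2\|c-1\|_*+\ell\delta^{-1}\|R\|_*\le\eta.\label{small}
\end{gather}
Then $\Lip(u_t)\le44\ell$ and $|\partial_\theta u_t|\le4\ell\delta$ for all $t\in[a,b]$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $d$ and $C_0$. On a cell, write $(y,z,\Gamma)=(u,\nabla u,\nabla^2u)$ and consider the linearized operator
\[
\cD=\partial_t+\tfrac12\tr(\sigma^2\nabla^2)+(G_z+f_z)\cdot\nabla+(G_y+f_y).
\]
If $\partial$ is a derivative in $\theta$ or $\bar x$, then \eqref{pde} gives
\begin{equation}\label{Dpar}
\cD\,\partial u=-\partial f-\partial G-\tr(\partial\sigma\,\Gamma\sigma).
\end{equation}
By \eqref{pde} and its gradient, $\cD-(G_y+f_y)$ maps $(x,u,\nabla u)$ to $\cV_G+\cV_f$. With $\sigma_j$ the columns of $\sigma$, the chain rule therefore gives
\begin{equation}\label{DPsi}
\cD\big[\Psi(t,x,u,\nabla u)\big]=\cT\Psi+\tfrac12\sum_jD^2\Psi\big[(\sigma_j,\,z\cdot\sigma_j,\,\Gamma\sigma_j)^{\otimes2}\big]+\cV_f\cdot D\Psi+f_y\Psi .
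\end{equation}

\textbf{The auxiliary function.} Let $A(t)=3\ell+\ell(b-t)/\tau\in[3\ell,4\ell]$. For a sign $\pm$ and vectors $|h_i|\le1$, put
\[
\Psi=\frac{K}{100\ell}-Ac\mp\frac R\delta,\qquad
V=\pm\frac{\partial_\theta u}{\delta}+\sum_{i\le k}h_i\cdot\partial_{x_i}u+\Psi(t,x,u,\nabla u).
\]
Let $V^*$ be the maximum of $V$ over the sign and the $h_i$. We show that $V^*\le0$.

By \eqref{small}, $100\ell(\Psi+A)=\frac12\jz^2+\tilde\Psi$ with $\|\tilde\Psi\|_*\le400\eta$. For small $\eta$ this gives
\begin{equation}\label{Psibounds}
\frac{\jz^2}{400\ell}\le\Psi+A\le\frac{\jz^2}{100\ell},\qquad |\Psi_z|\le\frac{\jz}{50\ell}.
\end{equation}
Hence $V^*\le1+\ell+\ell-3\ell\le0$ at time $b$, and at all times
\begin{equation}\label{Vlower}
V^*\ge\frac{|\partial_\theta u|}{\delta}+m+\frac{\jz^2}{400\ell}-4\ell .
\end{equation}
So $V^*\le0$ implies $|\partial_\theta u|\le4\ell\delta$, $m\le4\ell$ and $\jz\le40\ell$. By \eqref{lipm} this gives the claim.

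\textbf{Inside a cell.} By the definition of $\|\cdot\|_*$,
\[
\big|D^2\tilde\Psi[(\sigma_j,z\cdot\sigma_j,\Gamma\sigma_j)^{\otimes2}]\big|\le C\eta\,(\jz^2+|\Gamma\sigma_j|^2).
\]
Since $f$ does not depend on the last variable $x$, the three components of $\cV_f$ are bounded by $C$, $C(\jz+|y|)$ and $C\jz$. For small $\eta$, the last three terms in \eqref{DPsi} therefore sum to at least
\[
\frac{|\Gamma\sigma|^2}{400\ell}-C\frac{\jz^2}{\ell}-C\ell .
\]
By \eqref{transport}, $\cT\Psi=\ell c/\tau\pm\partial_\theta G/\delta$. The term $\partial_\theta G$ cancels against the one from \eqref{Dpar}, and $G$ does not depend on $\bar x$. The derivatives of $f$ and $\sigma$ in the direction $(h_i)$ are bounded by $C_0$. Thus, using \eqref{Vlower},
\[
\cD V\ge\frac{\ell}{2\tau}-C-C|\Gamma\sigma|+\frac{|\Gamma\sigma|^2}{400\ell}-C\frac{\jz^2}{\ell}-C\ell
\ \ge\ \frac{\ell}{2\tau}-C'\ell-C'(V^*)^+ .
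\]
Choose $\tau=1/(2C')$. Suppose that $V^*\le0$ at the right end $t'$ of the cell, or at $t'=b$. The Feynman--Kac formula for $\cD$ gives $\sup(V^*_t)^+\le C''\int_t^{t'}\sup(V^*_r)^+dr$ with a finite constant $C''$, which may depend on $G$. By Gronwall's lemma, $V^*\le0$ on the closed cell.

\textbf{Across a grid point.} Let $V^*\le0$ at the left end $t_k$ of the $k$-th cell, and let $v=\partial_{x_k}u^{(k)}$ there. By \eqref{match}, passing to the previous cell replaces $z$ by $z+v$ and $m$ by $m-|v|$. It leaves $x$, $u$ and $\partial_\theta u$ unchanged. On the segment from $z$ to $z+v$ we have $\langle\cdot\rangle\le44\ell$, so $|\Psi_z|<1$ by \eqref{Psibounds}. Hence $V^*$ does not increase. Backward induction over the cells completes the proof.
\end{proof}

\noindent\textbf{Assumption A:}
\begin{enumerate}[a)]
\item The data $(\xi,f,\sigma)$ are admissible with constant $C_0$.
\item The coefficient $g=g(x,z)$ is smooth, and $|\partial_x^\alpha\partial_z^\beta g|\le C_{\alpha,\beta}\jz^{1-|\beta|}$ for all $\alpha,\beta$.
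\end{enumerate}
Examples are $g_i=a_i(x)\jz+b_i(x)\cdot z+c_i(x)$ with coefficients in $C_b^\infty$. No convexity or commutativity is required.

\begin{theorem}\label{apriori}
Let Assumption A hold, let $p\ge1$, and let $W$ be Lipschitz with $\|\WW\|_p\le M$. Then \eqref{RBSDE} has a classical solution $Y_t=u^W_t(X)$, with $\Lip(u^W_t)\le\bar\ell$ and $|Z|\le\bar\ell$. The constant $\bar\ell$ depends only on $d,p,T,C_0,g$ and $M$.
\end{theorem}

\begin{proof}
Let $\chi$ be a smooth cut-off equal to $1$ on the unit ball. The functions $g(x,z)\chi(z/r)$ satisfy b) uniformly in $r\ge1$. It suffices to prove the bound for them and then to take $r>\bar\ell$. So let $g\in C_b^\infty$, and let the data be cylindrical.

On $[a,b]$ take $c=1$, $R=0$ and $K(t,\cdot)=(\frac12\jz^2)\circ\psi_{t,b}$. Since $g_y=0$, \eqref{transport} holds and $K$ does not depend on $y$. Fix $z_0$, let $r_0=\langle z_0\rangle$, and use the coordinates $(x,z/r_0)$ on the set $|z-z_0|\le r_0/2$. There $r_0/2\le\jz\le3r_0/2$. In these coordinates the vector fields $(g_z,-g_x/r_0)$ and the function $\jz^2/r_0^2$ have all derivatives bounded, uniformly in $z_0$. If $\|\WW\|_{p;[a,b]}\le\eps$ is small, trajectories starting near $z_0$ stay in this set, and \eqref{flows} gives $\|K-\frac12\jz^2\|_*\le C\eps$.

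So \eqref{small} holds for an $\eps$ that does not depend on $\ell$. Cut $[0,T]$ into $n\le1+T/\tau+(M/\eps)^p$ such intervals. Lemma \ref{key} gives $\bar\ell=44^n\cdot2C_0$.
\end{proof}

\subsection{Existence and Uniqueness}

For two sets of data and two drivers, labelled $i=0,1$, we write
\[
\Delta=\sup_{s\le t}\|\psi^1_{s,t}-\psi^0_{s,t}\|_{C^2},
\]
where $s,t$ range over the interval under consideration. When $g$ is cut off as in the next lemma, \eqref{flows} gives $\Delta\le C\rho_p(\WW^0,\WW^1)$.

\begin{lemma}\label{two}
Let $g\in C_b^\infty$ vanish for $|z|\ge r$, and either be independent of $y$ or vanish for $|y|\ge r$. For each $\ell\ge1$ there are $\eps,C>0$, depending only on $d,p,C_0,g,r,\ell$, with the following property. Let $u^i$ be the solutions for cylindrical data on a common grid and Lipschitz drivers $W^i$. If $b-a\le\tau$, $\|\WW^i\|_{p;[a,b]}\le\eps$ and $\Lip(u^i_b)\le\ell$, then for $t\in[a,b]$ we have $\Lip(u^i_t)\le44\ell$ and
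\[
\|u^1_t-u^0_t\|_\infty\le C\big(\|u^1_b-u^0_b\|_\infty+\|f^1-f^0\|_\infty+\|\sigma^1-\sigma^0\|_\infty+\Delta\big).
\]
\end{lemma}

\begin{proof}
\textbf{Complete integrals.} Write $\psi^i_{t,b}=(\mathsf x,\mathsf y,\mathsf z)$. This map is within $C\eps$ of the identity in $C^3$, and equals the identity where $g$ is cut off. For small $\eps$ we can use $\zeta=\mathsf z(x,y,z)$ as a coordinate in place of $z$, and define
\[
S^i(t,x,y,\zeta)=\mathsf y-y-\zeta\cdot(\mathsf x-x).
\]
Uniformly in $t$ we have $\|S^i\|_{C^3}\le C\eps$ and $\|S^1-S^0\|_{C^2}\le C\Delta$. Like $g$, the function $S^i$ vanishes for $|\zeta|\ge r$, and is independent of $y$ or vanishes for $|y|\ge r$.

Put $S=(1-\theta)S^0+\theta S^1$. For $(\alpha,\zeta)\in\RR\times\RR^d$, define $\varphi(t,x)$ by
\begin{equation}\label{complete}
\varphi+S(t,x,\varphi,\zeta)=\alpha+\zeta\cdot x .
\end{equation}
For $\theta=i$, this equation says that the characteristic with $\mathsf z=\zeta$ ends at a point with $\mathsf y=\alpha+\zeta\cdot\mathsf x$. By the method of characteristics, $\varphi$ is then the classical solution of
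\begin{equation}\label{HJ}
\partial_t\varphi+g(x,\varphi,\nabla\varphi)\dot W^i=0,\qquad\varphi(b,x)=\alpha+\zeta\cdot x .
\end{equation}

\textbf{Interpolating Hamiltonians.} For every $\theta$, \eqref{complete} gives $\nabla\varphi=(\zeta-S_x)/(1+S_y)$. The map $(x,y,\zeta)\mapsto(x,y,(\zeta-S_x)/(1+S_y))$ is within $C\eps$ of the identity in $C^2$. So each $(t,x,y,z)$ equals $(t,x,\varphi,\nabla\varphi)$ for exactly one pair $(\alpha,\zeta)$. With this $\zeta$, define functions of $(t,x,y,z)$ by
\[
c=\frac1{1+S_y},\qquad G=c\,\partial_tS,\qquad K=\tfrac12c\,\langle\zeta\rangle^2,\qquad R=-c\,(S^1-S^0).
\]
Then $G$ is a Hamiltonian, and every $\varphi$ solves $\partial_t\varphi+G(t,x,\varphi,\nabla\varphi)=0$. By \eqref{HJ}, $G=g\dot W^i$ for $\theta=i$.

Along $(t,x,\varphi,\nabla\varphi)$, the operator $\cT$ acts as the linearization $\partial_t+G_z\cdot\nabla+G_y$; this is \eqref{DPsi} with $\sigma=0$ and $f=0$. By \eqref{complete}, the functions $c$, $K$ and $R$ restrict there to $\partial_\alpha\varphi$, $\frac12\langle\zeta\rangle^2\partial_\alpha\varphi$ and $\partial_\theta\varphi$, with $\zeta$ constant. Differentiating the equation for $\varphi$ in $\alpha$ and $\theta$ therefore proves \eqref{transport}. The bounds and support properties of $S^i$ give
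\[
\|K-\tfrac12\jz^2\|_*+\|c-1\|_*\le C\eps,\qquad\|R\|_*\le C\Delta .
\]

Interpolate $u_b$, $f$ and $\sigma$ linearly in $\theta$. Let $\delta$ be the sum of their three uniform distances and a large multiple of $\Delta$. For small $\eps$, Lemma \ref{key} applies for every $\theta$. Integrate its bound on $\partial_\theta u$ over $[0,1]$.
\end{proof}

As in \cite{DF}, we define solutions by approximation. Section \ref{sec:int} returns to the integral equation.

\begin{definition}\label{solution}
Let $\WW$ be a geometric $p$-rough path. We call $Y_t=u^\WW_t(X)$ the solution of \eqref{RBSDE} on $[a,T]$ if the following holds for every sequence of Lipschitz paths with $\rho_p(\WW^n,\WW)\to0$. For large $n$ there are classical solutions $Y^n_t=u^n_t(X)$ with $u^n$ continuous, and $u^n\to u^\WW$ uniformly on $[a,T]\times\Omega$.
\end{definition}

The two theorems below assert the estimate
\begin{equation}\label{stab}
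\|u^1-u^0\|_\infty\le C\big(\|\xi^1-\xi^0\|_\infty+\|f^1-f^0\|_\infty+\|\sigma^1-\sigma^0\|_\infty+\rho_p(\WW^0,\WW^1)\big).
\end{equation}

\begin{theorem}[Local existence and uniqueness]\label{local}
Let $g(x,y,z)$ be smooth, with each derivative of order $\ge0$ bounded whenever $(y,z)$ is bounded. There is $\eps>0$, depending only on $d,p,C_0,g$, such that \eqref{RBSDE} has a solution on $[a,T]$ for all admissible data and all geometric $p$-rough paths with $T-a<\eps$ and $\|\WW\|_{p;[a,T]}<\eps$. These solutions satisfy \eqref{stab} on $[a,T]$.
\end{theorem}

\begin{proof}
Let $\ell=2C_0$, and let $r_0$ bound the solution for $W=0$ on intervals of length $\tau$. Cut off $g$ outside the set $\{|y|\le r_0+1,\ |z|\le44\ell\}$. Apply Lemmas \ref{two} and \ref{approx} to a Lipschitz driver and the driver $0$. For small $\eps$, the solution of the truncated equation stays in this set, so it is a classical solution of \eqref{RBSDE}. The same lemmas give \eqref{stab} for Lipschitz drivers. Hence the sequences in Definition \ref{solution} are Cauchy and have a common limit, and \eqref{stab} passes to the limit.
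\end{proof}

\begin{theorem}[Global existence and uniqueness]\label{global}
Let Assumption A hold and let $p\ge1$. For every geometric $p$-rough path $\WW$, equation \eqref{RBSDE} has a solution $Y_t=u^\WW_t(X)$ on $[0,T]$. On the set $\{\|\WW\|_p\le M\}$ we have $\|u^\WW_t\|_\infty+\Lip(u^\WW_t)\le C$ and the estimate \eqref{stab}, with $C$ depending only on $d,p,T,C_0,g,M$.
\end{theorem}

\begin{proof}
For Lipschitz drivers, Theorem \ref{apriori} gives $\Lip(u^i_t)\le\bar\ell$, also for the cylindrical approximations. Cut off $g$ outside $\{|z|\le\bar\ell\}$; this does not change the solutions. Apply Lemma \ref{two} with $\ell=\bar\ell$ on at most $1+T/\tau+2(M/\eps)^p$ consecutive intervals, and then Lemma \ref{approx}. This proves \eqref{stab}. Comparison with the driver $0$ bounds $\|u\|_\infty$. Pass to the limit as in the previous proof.
\end{proof}

\begin{remark}\label{refine}
The proof gives \eqref{stab} with $\rho_p$ replaced by the distance $\Delta$ between the characteristic flows of the truncated $g$. Since $Y$ and $Z$ are bounded by $C$, we may also truncate $f^i$, and so take $\|f^1-f^0\|_\infty$ over $|y|,|z|\le C$ only. Finally, since $g_y=0$, classical comparison gives the Lipschitz constant $e^{C_0T}$ in $\xi$ for every Lipschitz driver. So the uniform convergence of the $u^n$ persists for all bounded uniformly continuous $\xi$.
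\end{remark}

\begin{corollary}\label{gz}
Let $g=g(z)$ be smooth, with no growth condition, and let the data be admissible. Then $W\mapsto u^W$ extends to all continuous paths, and
\[
\Lip(u^W_t)\le\bar\ell,\qquad\|u^{W^1}-u^{W^0}\|_\infty\le C\|W^1-W^0\|_\infty .
\]
Here $\bar\ell$ depends only on $d,T,C_0$, and $C$ depends in addition only on $\|g\|_{C^2(\{|z|\le2\bar\ell\})}$.
\end{corollary}

\begin{proof}
Cut off $g$ for large $z$. The functions $K=\frac12\jz^2$ and $c=1$ satisfy \eqref{transport} for every Hamiltonian $G(t,z)$, so Lemma \ref{key} gives $\bar\ell$. For the second bound, cut off $g$ between $|z|=\bar\ell$ and $|z|=2\bar\ell$. Apply Lemma \ref{key} on intervals of length $\tau$, with $G=g(z)((1-\theta)\dot W^0+\theta\dot W^1)$ and $R=g(z)(W^1-W^0)_{t,b}$.
\end{proof}

\subsection{Necessity of the Assumptions}\label{sec:nec}

Bounded measurable terminal values are allowed in \cite{DF,BS}. They have to be excluded here.

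\begin{proposition}\label{meas}
Let $d=e=1$, $\sigma=1$, $f=0$ and $g=z$. Let Lipschitz paths $W^n$ converge uniformly to a path $W$ outside the Cameron--Martin space. Then there is a Borel set $E\subset\Omega$ such that $Y_0^n$ diverges for $\xi=\mathbf 1_E$.
\end{proposition}

\begin{proof}
By \eqref{linear}, $Y^n_0=\mathbb P(B+W^n\in E)$. If this converged for every $E$, the limit would be a measure absolutely continuous with respect to Wiener measure, by the Vitali--Hahn--Saks theorem. It would also equal the weak limit, which is the law of $B+W$. That law is singular by the Cameron--Martin theorem.
\end{proof}

Next we show that Theorem \ref{local} has no global version. In the example, $Z$ is switched on only while the driver rises. The solution then steepens as in Burgers' equation, and this is not undone while the driver falls.

\begin{proposition}\label{ycounter}
Let $d=1$, $e=2$, $T=1$, $\sigma=1$ and $f=0$. There is a smooth compactly supported $g(y,z)$ with the following property. For every $\alpha<1$ there are a bounded Lipschitz $\xi$ and Lipschitz paths $W^n$, convergent in $\alpha$-H\"older norm, such that $Y_0^n$ diverges.
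\end{proposition}

\begin{proof}
Let $g=(yz,z)\chi(y,z)$, where the cut-off $\chi$ is even in $y$ and equals $1$ for $|y|\le1$, $|z|\le2$. Let $P(x)=\sin x$ for $|x|\le\pi/2$ and $P(x)=\operatorname{sign}x$ otherwise. Choose $\gamma\in(0,1)$ with $(1-\gamma)/(1+\gamma)>\alpha$, and put
\[
b_k=(k+1)^{-\gamma},\qquad\eps_0=0,\quad\eps_k=k^{\gamma-1},\qquad\beta_0=1,\quad\beta_{k+1}=\frac{\beta_k}{1+\eps_k/5}.
\]
Then $\sum\beta_k<\infty$. Let $J_k=[a_k,b_k]$ be the right half of $[b_{k+1},b_k]$, and set
\[
\Sigma_n=\sum_{k\ge n}\beta_kB_{a_k,b_k},\qquad\xi=P(\Sigma_0).
\]
Let $w$ fall linearly from $0$ to $-\eps_k$ on $[b_{k+1},a_k]$ and return linearly to $0$ on $J_k$. The first component of $W^n$ is $w\mathbf 1_{[b_n,1]}$. The second vanishes up to $a_0$ and is linear on $J_0$ with increment $\delta_n=(-1)^n\pi\beta_n$. Since $|J_k|\asymp k^{-1-\gamma}$, we have $W^n\to(w,0)$ in $\alpha$-H\"older norm.

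Define $U_0=P$ and $U_{k+1}(s)=v(a_k,s/\beta_k)$, where on $J_k$
\begin{equation}\label{burgers}
\partial_tv+\tfrac12v_{xx}+g_1(v,v_x)\dot w=0,\qquad v(b_k,x)=U_k(\beta_kx).
\end{equation}
These functions are odd and bounded by $1$. Induction gives $Y^n_{b_k}=U_k(\delta_n+\Sigma_k)$ for $1\le k\le n$. Indeed, on $J_0$ we have $|Y|,|Z|\le1$, and \eqref{linear} produces the shift $\delta_n$. On the other $J_k$ the BSDE is represented by \eqref{burgers}. On $[b_{k+1},a_k]$ the solution is constant with $Z=0$, because $g(y,0)=0$. Hence $Y^n_0=\EE\,U_n(\delta_n+\Sigma_n)$.

On $J_k$ let $\mu=\exp(t-1)$, $\lambda=1-w_t/5\in[1,6/5]$ and $\underline v=\mu P(\lambda x)$. For $x\ge0$, inserting $\underline v$ into the left side of \eqref{burgers} gives
\[
\mu\big(P+\tfrac12\lambda^2P''\big)+\mu\dot wP'\,\big(\mu\lambda P-\tfrac x5\big)\ge0,
\]
where $P,P',P''$ are evaluated at $\lambda x$. Here we used $P''\ge-P$, and $P(\lambda x)\ge2x/\pi$ wherever $P'\neq0$. Both $v$ and $\underline v$ vanish at $x=0$, and $\lambda(a_k)/\beta_k=1/\beta_{k+1}$. Comparison on the half-line and induction give
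\[
U_k(s)\ge\exp(b_k-1)\,P(s/\beta_k),\qquad s\ge0 .
\]
The variable $\Sigma_n/\beta_n$ is centred with variance at most $b_n\to0$. So $\liminf_n(-1)^nY_0^n\ge\exp(-1)$.
\end{proof}

\subsection{The Integral Equation}\label{sec:int}

A solution defined as a limit need not satisfy an integral equation, a point stressed in \cite{BS,FSZZ}. In this subsection $\sigma=I$, $g=g(z)$ is smooth, $W$ is continuous, and $u=u^W$ is given by Corollary \ref{gz}.

On a filtered probability space, let $\cS$ be the class of bounded c\`adl\`ag semimartingales $Z$ whose predictable finite variation part $A$ satisfies $\EE_t\int_{(t,T]}|dA|\le C$ for all $t$. It\^o's formula for $|Z|^2$ shows that $\EE_t([Z]_T-[Z]_t)$ is bounded too. So $\phi(Z)\in\cS$ for smooth $\phi$. For a continuous deterministic $w$ with $w_0=0$, define the continuous process
\[
I_t=\int_0^t\phi(Z)\,dw:=\phi(Z_t)w_t-\int_0^tw\,d\phi(Z).
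\]
Then $\EE_s|I_t-I_s|\le C\|w\|_\infty$ for $s\le t$. The John--Nirenberg inequality for continuous adapted processes \cite{Le} turns this into
\begin{equation}\label{JN}
\EE\exp\Big(\frac{\sup_t|I_t|}{C\|w\|_\infty}\Big)\le2 ,
\end{equation}
where $C$ depends only on $\phi$ and the bounds for $Z$.

\begin{definition}
A characteristic solution consists of a filtered probability space with a Brownian motion $B$, a process $Z\in\cS$ and a bounded continuous adapted process $Y$, such that \eqref{RBSDE} holds with
\[
X=B+\int_0^\cdot g_z(Z)\,dW,\qquad\int Z\,dX:=\int Z\,dB+\int Z\cdot g_z(Z)\,dW .
\]
\end{definition}

For Lipschitz $W$ this is the classical equation written under an equivalent measure. For rough $W$ the law of $X$ may be singular to Wiener measure, as in \eqref{linear}.

\begin{theorem}\label{intrinsic}
Let the data be admissible.
\begin{enumerate}[a)]
\item For every continuous $W$ there is a characteristic solution with $Y_t=u_t(X)$.
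\item If $W$ is $\alpha$-H\"older with $\alpha>1/2$, every characteristic solution satisfies $Y_t=u_t(X)$.
\item For every $\alpha<1/2$, assertion b) fails for $d=e=1$, $\xi=f=0$, $g=z^2$ and some nondecreasing $\alpha$-H\"older path $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Take Lipschitz paths $W^n\to W$ uniformly and the cylindrical data of Lemma \ref{approx}. Corollary \ref{gz} is uniform in the data, so $u^n\to u$ pointwise, with $\Lip(u^n_t)\le\bar\ell$. Work on $\Omega$ with canonical process $X$. Let $Q^n$ be the measure under which $B^n=X-\int g_z(Z^n)\,dW^n$ is a Brownian motion. Let $\tilde Q^n$ be the one under which $\tilde B=B^n-\int f_z\,dt$ is.

We first bound $Z^n$ in $\cS$. Between grid times $dZ^n=-f_yZ^n\,dt+\Gamma\,d\tilde B$, and by \eqref{Dpar} the process $m+Ct$ is a $\tilde Q^n$-submartingale. At a grid time, $m$ increases by the size of the jump of $Z^n$. So, with
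\[
\Theta_t=\int_0^t|\Gamma|^2dr+\sum_{t_k\le t}|Z^n_{t_k}-Z^n_{t_k-}|,
\]
the process $|Z^n|^2+3\bar\ell m+Ct-\Theta$ is a $\tilde Q^n$-submartingale. As $Z^n$ and $m$ are bounded, the conditional expectations of $\Theta_T-\Theta_t$ are bounded. By the energy inequality, so are its conditional second moments. Since $f_z$ is bounded, the Cauchy--Schwarz inequality transfers the first bound to $Q^n$. Under $Q^n$ the drift of $Z^n$ is $-f_yZ^n-\Gamma f_z$. Hence $Z^n\in\cS$ under $Q^n$, uniformly in $n$.

By the Meyer--Zheng criterion \cite{MeZ}, a subsequence of $(B^n,Z^n)$ converges in law in $\Omega\times L^2([0,T])$ to some $(B,Z)$, with $Z$ c\`adl\`ag and $Z_T=Z_{T-}$. Finite-dimensional laws converge on a set of times of full measure. In the usual filtration of $(B,Z)$, the process $B$ is a Brownian motion. Moreover $Z\in\cS$, because the inequalities
\[
\EE\Big[F\sum_jH_j\cdot Z_{s_j,s_{j+1}}\Big]\le C\,\EE F
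\]
pass to the limit. Here $s_0<s_1<\dots$ lie in that set of times, and $F\ge0$ and $|H_j|\le1$ are bounded continuous functionals of the path up to $s_0$ and $s_j$ respectively.

For a fixed Lipschitz path $W'$, the integral $\int\phi(Z)\,dW'$ is a continuous function of $Z$. By \eqref{JN}, replacing $W^n$ by $W'$ causes an error of at most $C\|W^n-W'\|_\infty$ in $L^1$, uniformly in time and in $n$. The same holds for $W$. Hence the integrals against $W^n$ converge jointly in law, uniformly in time, and so does $X$. The It\^o integrals converge as well, as one sees by replacing $Z^n$ with its delayed averages over a fixed partition. The equation therefore passes to the limit with $Y=u(X)$.

\smallskip
b) We may assume $\alpha<1$. Let $W^h$ be the linear interpolation of $W$ with mesh $h$, so that $\|W^h-W\|_\infty\le Ch^\alpha$ and $|\dot W^h|\le Ch^{\alpha-1}$. Put
\[
X^h=B+\int_0^\cdot g_z(Z)\,dW^h,\qquad Y^h=Y+\int_0^\cdot(Z\cdot g_z(Z)-g(Z))\,d(W^h-W),
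\]
and $\mathcal R_t=\|X^h-X\|_t+\|Y^h-Y\|_t$. By \eqref{JN}, $\EE\exp(\mathcal R_T/(Ch^\alpha))\le2$.

The process $X^h$ is a Brownian motion under an equivalent measure. So $\bar Y=u^{W^h}(X^h)$ solves the classical equation along $X^h$, with some $|\bar Z|\le\bar\ell$. Let $U=Y^h-\bar Y$ and $\zeta=Z-\bar Z$. Then $|U|\le C+\mathcal R$, $|U_T|\le C\mathcal R_T$, and $dU=\mu\,dt+\zeta\,dB$ with
\[
\mu=\big[g(\bar Z)-g(Z)-(\bar Z-Z)\cdot g_z(Z)\big]\dot W^h+f(t,X^h,\bar Y,\bar Z)-f(t,X,Y,Z).
\]
The bracket is $O(|\zeta|^2)$. So for $\gamma$ a large multiple of $h^{\alpha-1}$,
\[
|\mu|\le\tfrac\gamma2|\zeta|^2+C\big(|U|+\mathcal R+\gamma^{-1}\big).
\]
As in the theory of quadratic BSDEs \cite{BH}, the It\^o--Tanaka formula shows that
\[
\exp\Big(\gamma e^{Ct}|U_t|+C\int_0^te^{Cr}(\gamma\mathcal R_r+1)\,dr\Big)
\]
is a local submartingale. Since $\gamma h^\alpha=O(h^{2\alpha-1})\to0$, for small $h$ it is dominated by an integrable variable, and the mean of its terminal value is bounded uniformly in $h$. Thus $\EE|U_t|\le C/\gamma\to0$. This gives $Y_t=\lim_hu^{W^h}_t(X^h)=u_t(X)$.

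\smallskip
c) Here $u=0$, and the equation reads $dY=Z^2dW+Z\,dB$, $Y_T=0$. Let $W$ be the Cantor function, rising from $0$ to $1$, of a self-similar Cantor set of dimension $\alpha$ in $[0,T]$. Its gaps $I_j$ satisfy $\sum|I_j|^\beta<\infty$ for $\beta\in(\alpha,1/2)$. Choose $r_j=c|I_j|^\beta$ with $\sum r_j\le1/4$.

Let $Z=1$, with one exception: once $|B_t-B_{\inf I_j}|$ reaches $r_j$ inside $I_j$, set $Z=0$ for the rest of that gap. This happens with probability at most $4\exp(-r_j^2/(2|I_j|))$, which is summable in $j$. By independence, the conditional expectations of the remaining variation of $Z$ are bounded. So $Z\in\cS$.

We have $\int_0^tZ^2dW=W_t$. As the Cantor set is Lebesgue null, $|\int_0^tZ\,dB|\le1/4$. Hence $Y_t=-\frac12+W_t+\int_0^tZ\,dB$ reaches $0$ before $T$. Setting $Y=Z=0$ from then on gives a characteristic solution with $Y_0=-\frac12$.
\end{proof}

\begin{remark}
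Stopping $\frac12-W+\int Z\,dB$ at $0$ in the same way gives a nonzero solution of \eqref{RBSDE} with $X=B$, in which the rough term is a Stieltjes integral. So when $g$ depends on $Z$, the integral equation under Wiener measure need not determine the solution, even for monotone drivers.
\end{remark}

\section{Stability of Solution}

\subsection{Stability of $Z$}\label{sec:Z}

Let $\|Z\|_\BMO^2=\sup_t\|\EE_t\int_t^T|Z_r|^2dr\|_{L^\infty}$. A continuous path of finite $q$-variation, $q<2$, is a geometric $p$-rough path for $p\in(q,2)$, so Theorem \ref{global} applies to it.

\begin{theorem}\label{Zstab}
Let Assumption A hold and let $1\le q<2$. The map $(\xi,W)\mapsto Z$ extends from Lipschitz drivers to all continuous drivers of finite $q$-variation. For fixed $f,\sigma$ and $\|W^i\|_q\le M$,
\[
\|Z^1-Z^0\|_\BMO\le C\|u^1-u^0\|_\infty^{1-q/2}\le C\big(\|\xi^1-\xi^0\|_\infty+\|W^1-W^0\|_q\big)^{1-q/2}.
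\]
Here $C$ may also depend on $\nu$.
\end{theorem}

\begin{proof}
For Lipschitz drivers bounded in $q$-variation, $f$ and $g$ are uniformly bounded along the solutions. It\^o's formula for $|Y^1-Y^0|^2$ gives
\begin{equation}\label{crude}
\|Z^1-Z^0\|_\BMO^2\le C\|u^1-u^0\|_\infty\big(1+\|W^0\|_1+\|W^1\|_1\big).
\end{equation}

Given $\|W\|_q\le M$ and $n\ge1$, cut $[0,T]$ into at most $n$ intervals $I$ with $\|W\|_{q;I}\le Mn^{-1/q}$. On each $I$, replace $W$ by a Lipschitz path of length at most $C\|W\|_{q;I}$ with the same iterated integrals up to level two. This is the geodesic approximation of \cite{FV}. The resulting path $W^{(n)}$ has $\|W^{(n)}\|_q\le C$ and $\|W^{(n)}\|_1\le Cn^{1-1/q}$.

Across each $I$, both characteristic flows agree with the same step-two Euler approximation up to $Cn^{-3/q}$ in $C^2$; apply \cite[Cor.~10.15]{FV} to the flow and its derivatives. Inside $I$, both are within $Cn^{-1/q}$ of the identity. Telescoping gives $\Delta\le C(n^{1-3/q}+n^{-1/q})\le Cn^{-1/q}$. By Remark \ref{refine}, $\|u^{W^{(n)}}-u^W\|_\infty\le Cn^{-1/q}$.

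Now \eqref{crude} gives $\|Z^{(2n)}-Z^{(n)}\|_\BMO\le Cn^{1/2-1/q}$. Along powers of two, $Z^{(n)}$ therefore converges at this rate to a limit $Z$. By \eqref{crude}, $Z$ is the classical solution if $W$ is Lipschitz. Finally, given $(\xi^i,W^i)$, choose a power of two with $n^{-1/q}\asymp\|u^1-u^0\|_\infty$ and apply \eqref{crude} to the two approximations of order $n$. If $u^1=u^0$, let $n\to\infty$ instead; this also shows that $Z$ does not depend on the choices made.
\end{proof}

\begin{proposition}\label{Zcounter}
Let $d=e=T=1$, $\sigma=1$, $f=0$ and $g=z$. There are $1$-Lipschitz functionals $\xi^n\to0$ uniformly, and Lipschitz paths $W^n\to0$ in $q$-variation for every $q>2$, such that $\EE\int_0^1|Z^n|\,dt\ge1/8$ for large $n$.
\end{proposition}

\begin{proof}
Let $h=n^{-1/2}\log n$, and let $W^n$ be linear on each $I_j=[j/n,(j+1)/n]$ with increment $(-1)^jh$. Then $\|W^n\|_q^q\le nh^q\to0$. For $0\le j\le n$, let $E_j$ be the set of paths whose increment over $I_i$ has modulus at most $h/4$ for $i<j$, and at least $3h/4$ for $i\ge j$. These sets have mutual distance at least $h/4$. Put
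\[
\xi^n(\omega)=\Big(\frac h4-\operatorname{dist}\Big(\omega,\bigcup_{j\text{ even}}E_j\Big)\Big)^+ .
\]
For large $n$, with probability at least $3/4$ all increments of $B$ over the $I_i$ have modulus at most $h/4$. By \eqref{linear}, $\EE Y^n_{j/n}\ge3h/16$ for even $j$, and $\EE Y^n_{j/n}\le h/16$ for odd $j$. Hence $h/8\le nh\,\EE\int_{I_j}|Z^n|\,dt$. Sum over $j$.
\end{proof}

\subsection{Discontinuous Drivers}\label{sec:jumps}

Let $\Lambda$ be the set of increasing bijections of $[0,T]$. On continuous rough paths put
\[
\alpha_p(\WW^0,\WW^1)=\inf_{\lambda\in\Lambda}\ \|\lambda-\id\|_\infty\vee\rho_p(\WW^0,\WW^1\circ\lambda),
\]
and define $\alpha_\infty$ on continuous real paths in the same way with the uniform distance. Uniform continuity in $\alpha_p$ needs a further condition on the data. Indeed, for $\xi=\sin\omega_{T/2}$, formula \eqref{linear} gives $Y_0=\exp(-T/4)\sin W_{T/2}$.

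\medskip\noindent
\textbf{Assumption B:} Assumption A holds, $\sigma=I$, and for all $\lambda\in\Lambda$
\[
|\xi(\omega\circ\lambda)-\xi(\omega)|+|f(t,\omega\circ\lambda,y,z)-f(\lambda(t),\omega,y,z)|\le C_0\|\lambda-\id\|_\infty .
\]
For example, the data may be Lipschitz functions of time, position and running maximum.

\begin{theorem}\label{skorokhod}
Let Assumption B hold. There is $\kappa=\kappa(p)>0$ such that, if $\|\WW^i\|_p\le M$ and $\alpha_p(\WW^0,\WW^1)<h\le1$, then for every $\omega\in\Omega$
\[
\alpha_\infty\big(u^0_\cdot(\omega),u^1_\cdot(\omega)\big)\le C\Big(h^\kappa+\sup_{|t-s|\le h}|\omega_{s,t}|\Big).
\]
\end{theorem}

\begin{proof}
Choose $\lambda$ with $\|\lambda-\id\|_\infty\le h$ and $\rho_p(\WW^0,\WW^1\circ\lambda)\le h$. Let $n=\lceil h^{-1/2}\rceil$, and cut $[0,T]$ into at most $n$ intervals $I_k$ with $\|\WW^1\circ\lambda\|_{p;I_k}\le Mn^{-1/p}$. Let $\mu$ be the linear interpolation of $\lambda$ on this partition, so that $\|\mu-\id\|_\infty\le h$. Since $\Lip(u^0_t)\le C$, it suffices to show
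\begin{equation}\label{timechange}
|u^0_t(\omega\circ\mu)-u^1_{\mu(t)}(\omega)|\le Ch^\kappa .
\end{equation}

The rough paths $\WW^1\circ\mu$ and $\WW^1\circ\lambda$ have equal $p$-variation and uniform distance at most $Cn^{-1/p}$. Fix $p'$ slightly above $p$. By interpolation \cite[Ch.~8]{FV}, their $\rho_{p'}$-distance is at most $Ch^\kappa$, for some $\kappa\in(0,1/4]$. By Theorem \ref{global} we may thus assume that $\WW^0=\WW^1\circ\mu$, and then, by approximation, that $W^1$ is Lipschitz.

We put both equations on a stretched time axis, of length at most $T+1$, made of intervals of lengths $|I_k|+1/n$. Let $c^0$ map the $k$-th of them linearly onto $I_k$, and let $c^1=\mu\circ c^0$. Then $0<\dot c^0\le1$, $\dot c^1>0$ and $|\dot c^1-\dot c^0|\le2hn\le4\sqrt h$. Write $\omega^i=\omega\circ(c^i)^{-1}$ for a path $\omega$ on the new axis. By time change, $(t,\omega)\mapsto u^i_{c^i(t)}(\omega^i)$ is the solution for the data
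\[
\xi(\omega^i),\qquad\dot c^i(t)\,f(c^i(t),\omega^i,y,z),\qquad\sqrt{\dot c^i(t)}\;I
\]
and the driver $W^i\circ c^i$. The two drivers coincide, and $\omega^0=\omega^1\circ\mu$. By Assumption B, the two sets of data differ by at most $Ch^{1/4}$ for bounded $(y,z)$. The constant in Theorem \ref{global} does not depend on $\nu$, so that theorem and Remark \ref{refine} give \eqref{timechange}.
\end{proof}

Continuous paths with the metric $\alpha_\infty$ embed isometrically into the space of decorated paths, which is complete \cite[Thm.~8.14]{CKM}; see also \cite[Sec.~4.1]{BS}. This gives the following.

\begin{corollary}\label{marcus}
Let Assumption B hold, and let $(\WW^n)$ be bounded in $p$-variation and Cauchy for $\alpha_p$. Then for every $\omega$ the paths $u^{\WW^n}_\cdot(\omega)$ converge to a decorated path. Equivalent Cauchy sequences give the same limit, and the estimate of Theorem \ref{skorokhod} extends to the limits.
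\end{corollary}

In particular, let $W$ be a c\`agl\`ad path of finite $q$-variation, $q<2$, or a discontinuous geometric rough path whose jumps are filled in by a path function as in \cite{CF}. Traverse the jumps in fictitious time of total length $\delta$, and rescale to $[0,T]$. The resulting continuous paths are reparametrizations of one another, by time changes that tend to the identity as $\delta\to0$. They therefore form an $\alpha_p$-Cauchy family, for any $p$ above the variation exponent. Corollary \ref{marcus} then defines the Marcus-type solution of \eqref{RBSDE}, and shows that it is the limit of the solutions for all continuous drivers that approximate this family in $\alpha_p$.

\section{BDSDE}

Let $L$ be a random geometric rough path independent of $B$, for instance the lift of a fractional Brownian motion with Hurst index above $1/4$. Under Assumption A, Theorem \ref{global} shows that $u^L_t(X)$ is the limit of all Wong--Zakai approximations whose lifts converge to $L$. No measurable selection is needed, because the solution map is continuous.

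The equation of Pardoux and Peng is instead of It\^o type:
\begin{equation}\label{PPeq}
Y_t=\xi(B)+\int_t^Tf(r,B,Y_r,Z_r)\,dr+\int_t^Tg(Z_r)\,d\overleftarrow{L}_r-\int_t^TZ_r\,dB_r .
\end{equation}
Here $L$ is an independent $e$-dimensional Brownian motion, and $|g(z)-g(z')|\le\kappa|z-z'|$ with $\kappa<1$. By \cite[Thm.~1.1]{PP} there is a unique square integrable solution adapted to $\mathcal F^B_t\vee\mathcal F^L_{t,T}$. The energy estimate used there shows that it is $L^2$-stable in $\xi$ and $f$. Corollary \ref{gz} does not apply, since the It\^o--Stratonovich correction involves the martingale integrand of $Z$. The maximum principle, however, carries over.

\begin{theorem}\label{bdsde}
Let $(\xi,f,I)$ be admissible, and let $g=g(z)$ be smooth with $\kappa<1$. For every $t$ there is a function $U_t$ with $Y_t=U_t(B,L)$ a.s.\ and
\[
|U_t(\omega,w)-U_t(\omega',w')|\le C\big(\|\omega-\omega'\|_\infty+\|w-w'\|_\infty\big)
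\]
for all continuous paths. The constant $C$ depends only on $T,C_0$ and the $C^2$ norm of $g$ on a ball determined by $T,C_0$. In particular it stays bounded as $\kappa\uparrow1$.
\end{theorem}

\begin{proof}
We show that for all Lipschitz paths $h,w$ starting at $0$,
\begin{equation}\label{CM}
|Y_t(B+h,L+w)-Y_t(B,L)|\le C(\|h\|_\infty+\|w\|_\infty)\quad\text{a.s.}
\end{equation}
This suffices. Indeed, the conditional expectations of $Y_t$ given the values of $(B,L)$ on dyadic grids then have equi-Lipschitz versions. These converge a.s., and hence everywhere. By $L^2$-stability and the Cameron--Martin theorem, we may assume in \eqref{CM} that the data are cylindrical.

\textbf{The linearized equation.} Say that $V$ has \emph{source} $s$ on an interval if, for some square integrable adapted $Q$ and all $t\le t'$ in it,
\[
V_t=V_{t'}+\int_t^{t'}(f_yV+f_z\cdot Q+s)\,dr+\int_t^{t'}Q\cdot g_z(Z)\,d\overleftarrow L-\int_t^{t'}Q\,dB .
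\]
Since $\kappa<1$, It\^o's formula \cite[Lem.~1.3]{PP} for $V^2$ shows that $V=0$ forces $Q=0$. So $V$ determines its source. We also use the comparison theorem \cite{SGL}: if $V_{t'}\le a$ and $s\le b$ for constants $a,b\ge0$, then
\begin{equation}\label{comp}
V_t\le e^{C_0(t'-t)}\big(a+b(t'-t)\big).
\end{equation}
Let $P^i$ have terminal value $\partial_{x_i}\xi$ and source $\partial_{x_i}f$, componentwise. Applying \eqref{comp} to $\sum_ie_i\cdot P^i$ for vectors $|e_i|\le1$ gives $\sum_i|P^i|\le\bar\ell:=C_0(1+T)e^{C_0T}$.

The solution evaluated at $(B+\theta h,L+\theta w)$ solves \eqref{PPeq} with terminal value $\xi(B+\theta h)$ and generator $f(t,B+\theta h,y,z)+\theta g(z)\dot w-\theta z\cdot\dot h$. By $L^2$-stability and dominated convergence, it is locally Lipschitz and differentiable in $\theta$ with values in $L^2$. The derivative $Y'$ at $\theta=0$ has terminal value $\sum_ih_{t_i}\cdot\partial_{x_i}\xi$ and source
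\[
\sum_ih_{t_i}\cdot\partial_{x_i}f+g(Z)\dot w-Z\cdot\dot h .
\]
The derivatives at other $\theta$ are shifts of $Y'$. So it remains to show $|Y'|\le C(\|h\|_\infty+\|w\|_\infty)$, and by linearity we may treat $h$ and $w$ separately.

\textbf{Shifts of $B$.} Let $w=0$. By adaptedness, $Y'_t$ is unchanged if $h$ is stopped at $t$. Uniqueness on $[t,T]$ then gives $Y'_t=\sum_ih_{t_i\wedge t}\cdot P^i_t$, so $|Y'|\le\bar\ell\|h\|_\infty$. Comparing the sources of the two sides gives $Z_t=\sum_{t_i>t}P^i_t$. Thus $|Z|\le\bar\ell$, the process $Z$ jumps by $-P^k_{t_k}$ at $t_k$, and on each cell it has source $0$. Let $\Gamma$ be its integrand against $B$.

\textbf{Shifts of $L$.} Let $h=0$. Choose $\delta=C\|w\|_\infty$ so large that, on the ball $|z|\le\bar\ell$, the functions $\Psi(t,z)=\delta|z|^2\mp g(z)w_{t,T}$ are convex with slope at most $3\bar\ell\delta$. For $|e_i|\le1$ put
\[
V_t=\pm Y'_t+\Psi(t,Z_t)+3\bar\ell\delta\sum_{t_i\le t}e_i\cdot P^i_t .
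\]
By It\^o's formula, on each cell $\Psi(t,Z_t)$ has source
\[
\mp g(Z)\dot w+f_y(Z\cdot\Psi_z-\Psi)-\tfrac12\tr\Big(\Psi_{zz}\,\Gamma\Big(I-\sum_j\nabla g_j\otimes\nabla g_j\Big)\Gamma^\top\Big).
\]
The first term cancels the source of $\pm Y'$. The trace is nonnegative because $\kappa\le1$. So the source of $V$ is at most $C\delta$. By the slope condition, the maximum of $V$ over the $e_i$ does not increase when a grid point is crossed backwards. Applying \eqref{comp} cell by cell gives $V\le C\delta$, uniformly in the grid. Hence $|Y'|\le C\|w\|_\infty$.
\end{proof}

\end{document}
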